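\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\U}{\mathsf U}
\newcommand{\dd}{\partial}

\begin{document}

\title{Poles of Frobenius matrices for Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the denominators, modulo powers of $p$, of the Frobenius matrix of a Gauss--Manin connection for the lift $z\to z^p$. For Calabi--Yau threefolds and almost all $p$, we prove the conjecture of Candelas, de la Ossa and van Straten that the conifold discriminant enters the denominator modulo $p^n$ with exponent $n-4$. This holds for $4\le n<p$, and we show that both the exponent and the range are sharp. The bound extends to any dimension and any number of parameters. We also prove that the reduced matrix, evaluated at a singular point, computes the Euler factor at that point. At a rational conifold point this gives the Hecke eigenvalues of a modular form of weight four.
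\end{abstract}

\keywords{Frobenius structures, Calabi--Yau operators, Hodge filtration, conifold points, zeta functions}
\subjclass[2020]{14F30 (12H25, 14G10, 14J32)}

\maketitle

\section{Introduction}

\subsection{Zeta functions and differential equations}
Let $L$ be the fourth order Picard--Fuchs operator of a family of Calabi--Yau threefolds over $\Q(z)$, with maximally unipotent monodromy at $z=0$. Let $\Psi(z)$ be its Wronskian matrix. By the theory initiated by Dwork \cite{Dw,Ka2}, for almost all primes $p$ the Frobenius action on cohomology is described by a power series
\begin{equation}\label{Uintro}
\U(z)=\Psi(z)\,C\,\Psi(z^p)^{-1},
\end{equation}
where $C$ is a constant matrix. Modulo any power of $p$ this series is a rational function. If $z_0$ is a Teichm\"uller point with smooth fiber, then $\det(1-X\U(z_0))$ is the factor of the zeta function of that fiber corresponding to $L$.

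The series (\ref{Uintro}) does not converge at $z_0$. To evaluate it one has to identify the rational function, and for this one needs its denominator.

\subsection{The denominator conjecture}
Let $\Delta(z)$ be the polynomial whose roots are the conifold points. From extensive computations, Candelas, de la Ossa and van Straten \cite{COS} predicted that these points contribute only
\[
\Delta(z^p)^{\,n-4}
\]
to the denominator of $\U(z)$ modulo $p^n$. So modulo $p^4$, which is enough precision to determine the zeta function for large $p$, they should contribute no poles at all. Candelas, de la Ossa and Kuusela \cite{COK} extended the prediction to several parameters, in the form
\begin{equation}\label{conj}
\Delta(z^p)^{n-4}\,\cY(z^p)^{n-2}\,\cW(z^p).
\end{equation}
Here $\cY$ defines the other components of the discriminant, and $\cW$, which does not depend on $n$, accounts for the degeneration of the chosen basis of cohomology.

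We prove such a formula for families of any dimension $w$ (Theorem \ref{main} and Corollary \ref{explicit}). For almost all $p$ and $w+1\le n<p$, a denominator is
\begin{equation}\label{result}
\Delta(z^p)^{n-w-1}\,\cY(z^p)^{n-2}\,\cZ(z^p)^{n-1}\,\cW(z^p),
\end{equation}
and for $n=w+1$ the last factor suffices. The polynomials are defined in Section \ref{polys}. The factor $\cZ$ is absent if every local monodromy is unipotent or has order at most $w+1$. For $w=3$ we then obtain (\ref{conj}), with $\cW$ defined intrinsically as in Section \ref{polys}.

For one-parameter families of threefolds we show that the exponent $n-4$ cannot be lowered. We also show that the conjecture needs the restriction $n<p$: it is false for $n=p$ unless the conifold point is congruent to a Teichm\"uller point modulo $p^2$ (Theorem \ref{sharp}).

\subsection{Values at singular points}
Since $\U \bmod p^4$ has no conifold poles, it can be evaluated at points whose fiber in characteristic $p$ is singular. It was observed in \cite{COS} that the characteristic polynomial then takes the form
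\[
(1\mp pX)(1-a_pX+p^3X^2),
\]
where $a_p$ is a Hecke eigenvalue in weight four. We prove that, for any type of singularity at which $\cW$ does not vanish, this evaluation gives the local Euler factor modulo $p^{w+1}$ (Theorem \ref{value}). The statement about modular forms follows for rational conifold points (Corollary \ref{modular}).

\subsection{Method and earlier work}
General bounds for poles of Frobenius matrices go back to Lauder's deformation method \cite{La1}. The closest result is that of Kedlaya and Tuitman \cite{KT}. They choose a Frobenius lift adapted to the singular point, and return to $z\to z^p$ by Taylor's formula. We follow them in this. Their bounds do not use the Hodge filtration, and they allow conifold poles modulo $p^4$. For hypersurfaces in tori, expansions similar to our (\ref{expansion}) were obtained by Beukers and Vlasenko \cite{BV1,BV2} from explicit formulas for the Cartier operator. Frobenius structures at singular fibers were computed, with an adapted lift, in \cite{La2}.

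Our main observation is that the powers of $p$ in Taylor's formula and those in Mazur's theorem \cite{Ma} are governed by a single filtration. It is Saito's Hodge filtration \cite[\S3.2]{Sa} on the minimal extension of the connection. The poles of $\U$ modulo $p^n$ are then bounded by a computation in characteristic zero. We do not discuss the separate conjecture of \cite{COS} on the value of $C$.

\section{Frobenius structure of a Gauss--Manin connection}\label{setting}
Here we fix notation and list the results from $p$-adic cohomology that we use.

\subsection{}
Let $z=(z_1,\dots,z_m)$. Let $D\in\Z[z]$ be primitive, squarefree and divisible by $z_1\cdots z_m$, and put $S=\operatorname{Spec}\Q[z,1/D]$. Let $\mathcal X\to S$ be smooth and projective, with geometrically connected fibers of dimension $w\ge1$. We consider a subconnection
\[
M\subset H^w_{dR}(\mathcal X/S)
\]
of rank $r$. We assume that $M$ underlies a real subvariation of Hodge structure on which the cup product $\langle\ ,\ \rangle$ is nondegenerate, and that $M$ is stable under the crystalline Frobenius for almost all $p$. For instance, $M$ may be the whole cohomology, or its invariants under a finite group of automorphisms of $\mathcal X/S$.

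Let $F^\bullet$ be the Hodge filtration of $M$. It satisfies Griffiths transversality, and $(F^i)^\perp=F^{w+1-i}$. Enlarging $D$, we fix a basis $e_1,\dots,e_r$ of $M$.

\subsection{}\label{facts}
For almost all $p$ these data extend over $\Z_{(p)}[z,1/D]$, the $F^i$ extend to subbundles, and the pairing is perfect. Every Frobenius lift $\sigma$ on the $p$-adic completion of the base gives a horizontal map $\Phi_\sigma:\sigma^*M\to M$, compatible with base change. For almost all $p$ it has the following properties.

\begin{enumerate}
\item[(F1)] We have $\Phi_\sigma(\sigma^*F^i)\subset p^iM$ and $\langle\Phi_\sigma x,\Phi_\sigma y\rangle=p^w\langle x,y\rangle$; see \cite{Ma,Ka2,BO}.
\item[(F2)] Suppose the base has a single coordinate $z$, and put $\dd=\nabla_{d/dz}$. For two lifts $\sigma,\sigma_0$ we have $\Phi_{\sigma_0}=\Phi_\sigma\circ\epsilon$, where
\[
\epsilon(\sigma_0^*x)=\sum_{k\ge0}\frac{(\sigma_0(z)-\sigma(z))^k}{k!}\,\sigma^*(\dd^kx);
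\]
see \cite{Ka2,BO}.
\item[(F3)] Over an open subset of the affine line, the matrices of $\Phi_\sigma^{\pm1}$ in an algebraic basis are overconvergent, for any polynomial lift $\sigma$ \cite[Th\'eor\`eme 5]{Be}.
\end{enumerate}

Put $U_\sigma=p^w\Phi_\sigma^{-1}:M\to\sigma^*M$. By (F1),
\begin{equation}\label{adjoint}
\langle U_\sigma x,y\rangle=\langle x,\Phi_\sigma y\rangle .
\end{equation}
Hence $\langle U_\sigma x,\sigma^*F^j\rangle$ is divisible by $p^j$. Taking the dual of a basis adapted to $F^\bullet$, we obtain
\begin{equation}\label{mazur}
U_\sigma(M)\subset\sum_{j=0}^w p^j\,\sigma^*F^{w-j}.
\end{equation}

\begin{defn}
Let $\sigma$ be the lift $z_i\mapsto z_i^p$. The \emph{Frobenius matrix} $\U(z)$ is defined by $U_\sigma(e_i)=\sum_l\U_{il}\,\sigma^*e_l$.
\end{defn}

The entries of $\U \bmod p^n$ lie in $(\Z/p^n)[z,1/D]$. If $m=1$ and $z\dd e=Ge$, where $e$ is the column of basis vectors, then horizontality reads
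\begin{equation}\label{ode}
z\,\U'(z)=G(z)\U(z)-p\,\U(z)G(z^p).
\end{equation}
This gives (\ref{Uintro}). The matrix used in \cite{COS} corresponds to the transpose.

\subsection{}
Let $W$ be the ring of Witt vectors of a finite field. Let $\sigma_0$ act on Laurent series in $t$ by $t\mapsto t^p$ and by the Frobenius on coefficients. We use the following local result, written here with our sign convention.

\begin{lem}[Kedlaya--Tuitman, {\cite[\S2]{KT}}]\label{KT}
Let $G\in \operatorname{Mat}_r(W[[t]])$. Suppose that the eigenvalues of $G(0)$ lie in $\Z_{(p)}$, and let $\lambda_-$ and $\lambda_+$ be the smallest and the largest. Let $B$ be an invertible matrix of Laurent series over $W[1/p]$, convergent on an annulus $\rho<|t|<1$, such that
\[
tB'=GB-pB\,\sigma_0(G).
\]
Then the coefficient of $t^k$ in $B$ vanishes for $k<\lambda_--p\lambda_+$.
\end{lem}

\section{The Hodge filtration along the discriminant}
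No prime appears in this section. We define the polynomials in (\ref{result}) and prove the estimates from which their exponents come.

\subsection{}
By a \emph{component} we mean an irreducible factor $g\in\Z[z]$ of $D$ other than the $z_i$. Let $\cO_g$ be the localization of $\Q[z]$ at $(g)$. When working with $g$, we number the variables so that $g$ depends on $z_1$, and we put $\dd=\nabla_{\dd/\dd z_1}$. The completion of $\cO_g$ is a power series ring in $t=z_1-c$, where $c$ is a root of $g$ over $\Q(z_2,\dots,z_m)$. Inclusions of lattices may be checked after completion. We write $\theta=t\dd$.

The connection is regular, with rational exponents \cite{De,Ka1}. Let $V\subset M\otimes\Q(z)$ be Deligne's logarithmic $\cO_g$-lattice for which the residue
\[
N=\theta|_{V/tV}
\]
has its eigenvalues in $(-1,0]$. It consists of the sections whose periods involve only terms $t^\alpha\log^it$ with $\alpha>-1$. Put $F^iV=F^i\cap V$, and define $\cO_g$-modules
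\[
V_k=\sum_{i\le k}\dd^iV,\qquad
\cF_k=\sum_{i+j\le k}\dd^i\big(F^{w-j}V\big),\qquad
\Lambda=\bigoplus_i\cO_g\,e_i .
\]
Here $i,j\ge0$. The filtration $\cF_\bullet$ is Saito's, up to a shift; we need only its definition. Note that $V\subset\cF_w$ and $\cF_k\subset V_k$. The identity $t\dd^i=\dd^{i-1}(\theta-i+1)$ gives
\begin{equation}\label{lower}
tV_k\subset V_{k-1}\qquad(k\ge1).
\end{equation}

\begin{defn}
The basis $e$ is \emph{admissible} if $\Lambda\subset\cF_w$ for every component $g$.
\end{defn}

\begin{example}
Let $\omega$ be a section of $F^w$, such as the holomorphic form of a Calabi--Yau family. After multiplication by a polynomial, $\omega\in V$ for every $g$. Any basis obtained from $\omega$ by differential operators of order at most $w$ with Laurent polynomial coefficients is then admissible.

Indeed, $\omega\in\cF_0$ and $\dd\cF_k\subset\cF_{k+1}$. The vector fields $\xi_i=\dd_{z_i}-(g_{z_i}/g_{z_1})\dd_{z_1}$ are tangent to $g=0$, so they map $F^lV$ into $F^{l-1}V$. Their commutators with $\dd$ are multiples of $\dd$. Hence $\xi_i\cF_k\subset\cF_{k+1}$ as well.
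\end{example}

From now on the basis is assumed to be admissible.

\subsection{}\label{polys}
Let $\nu_g(k)$ be the least $\nu\ge0$ such that $g^\nu\cF_k\subset\Lambda$. We put
\[
P_k=\prod_g g^{\nu_g(k)},\qquad \cW=P_w .
\]
Thus $\cW$ vanishes where the $e_i$ fail to generate $\cF_w$. If $N=0$, the singularity is only apparent, and $\cF_w=V$ lies between $\Lambda$ and its dual. Then $\nu_g(w)$ is at most the order of the pole of $(\langle e_i,e_l\rangle)^{-1}$ along $g$.

The components with $N\ne0$ are divided into three groups.
\begin{itemize}
\item $\Delta$ is the product of the \emph{conifold} components, those with $\operatorname{rank}N=1$.
\item $\cY$ is the product of the other components for which $Nq(N)=0$ for some nonzero polynomial $q$ of degree at most $w$.
\item $\cZ$ is the product of the remaining ones.
\end{itemize}
A component whose local monodromy is unipotent, or has order at most $w+1$, does not divide $\cZ$.

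\begin{prop}\label{hodge}
For $k\ge w$, the polynomial $P_k$ divides $\Delta^{k-w}\,\cY^{k-1}\,\cZ^{k}\,\cW$.
\end{prop}

\begin{proof}
It is enough to show that $t^\nu\cF_k\subset\cF_w$, where $\nu$ is the exponent of $g$ in $\Delta^{k-w}\cY^{k-1}\cZ^k$. If $N=0$, then $\dd V\subset V$, so $\cF_k=V=\cF_w$. If $g\mid\cZ$, then $t^k\cF_k\subset V\subset\cF_w$ by (\ref{lower}).

Let $g\mid\cY$. We have $\cF_k\subset V_{k-1}+\dd^kF^wV$ and $t^{k-1}V_{k-1}\subset V$. Write
\[
(x-1)\cdots(x-k+1)=q(x)a(x)+b(x),\qquad \deg b<w .
\]
For $v\in F^wV$ we get
\[
t^{k-1}\dd^kv=\dd(\theta-1)\cdots(\theta-k+1)v=\dd\, q(\theta)a(\theta)v+\dd\, b(\theta)v .
\]
The first term lies in $V$, because $\theta q(\theta)V\subset tV$. The second lies in $\cF_w$.

Finally, let $g\mid\Delta$, and put $\mu=\lfloor w/2\rfloor$. Let $V'=\{v\in V:\dd v\in V\}$. This is the preimage of $\ker N$, so $V/V'$ is a line. At a general point of $g=0$, the filtration $F^\bullet V$ induces on this line the limit Hodge filtration \cite{Sc}. If $N$ is nilpotent, then $N^2=0$ and $V/V'$ is the graded piece of weight $w+1$ of the limit mixed Hodge structure. Otherwise the monodromy, being real, is a reflection, and $V/V'$ is its $(-1)$-eigenspace, of weight $w$. A real Hodge structure of dimension one has type $(i,i)$, so in both cases the type is $(w-\mu,w-\mu)$. Therefore
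\[
F^{w-\mu+1}V\subset V',\qquad V=F^{w-\mu}V+V'.
\]
By the first relation and transversality, $\dd F^{w-j}V\subset F^{w-j-1}V$ for $j<\mu$. Hence $\cF_k\subset V_{k-\mu}$. By the second, $V_i=V+\sum_{l\le i}\dd^lF^{w-\mu}V$. As $V\subset\cF_k$, we conclude that
\[
\cF_k=V_{k-\mu}\qquad(k\ge w).
\]
Now (\ref{lower}) gives $t^{k-w}\cF_k\subset\cF_w$.
\end{proof}

\section{Denominators of the Frobenius matrix}\label{denominators}

\subsection{}\label{good}
We first specify the primes to be excluded. For each component $g$ choose a basis $(v_a)$ of $V$ and integers $j(a)$, so that $F^{w-j}V$ is spanned by the $v_a$ with $j(a)\le j$. Write each $e_i$ as an $\cO_g$-linear combination of the $\dd^kv_a$ with $j(a)+k\le w$. Then choose $h\in\Z[z]$, prime to $g$ and divisible by $D/g$ and by $g_{z_1}$, with two properties:
\begin{itemize}
\item the coefficients of these combinations, and the entries of the matrix of $g\dd$ in the basis $v$, lie in $\Z[z,1/h]$;
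\item the transition matrix between $e$ and $v$ lies in $\operatorname{GL}_r(\Z[z,1/gh])$.
\end{itemize}

We call a prime $p\ge\max(5,w+2)$ \emph{good} if the statements of Section \ref{facts} hold and, for every $g$, the polynomials $g$ and $h$ remain coprime modulo $p$ and the eigenvalues of $N$ lie in $\Z_{(p)}$. Almost all primes are good.

Since $\Z[z,1/gh]\cap\cO_g=\Z[z,1/h]$, we have for every $l$
\begin{equation}\label{integral}
P_l\cdot\dd^kv_a\in\bigoplus_i\Z[z,1/h]\,e_i\qquad\text{if } j(a)+k\le l .
\end{equation}

\subsection{}
For $n\ge1$ let $n^*$ be the largest $k$ such that $p^n$ does not divide $p^k/k!$. For $k\ge p$ the valuation of $p^k/k!$ is at least $k-\frac{k-1}{p-1}\ge p-1$. Thus
\[
n^*=n-1\qquad\text{for } n<p .
\]
We can now state the general bound.

\begin{thm}\label{main}
Let $p$ be good and $n\ge1$. Modulo $p^n$, the entries of $P_{n^*}(z^p)\,\U(z)$ are Laurent polynomials in $z_1,\dots,z_m$.
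\end{thm}

Together with Proposition \ref{hodge} this gives (\ref{result}).

\begin{cor}\label{explicit}
Let $p$ be good and $w+1\le n<p$. Modulo $p^n$, the entries of
\[
\Delta(z^p)^{n-w-1}\,\cY(z^p)^{n-2}\,\cZ(z^p)^{n-1}\,\cW(z^p)\;\U(z)
\]
are Laurent polynomials. Modulo $p^{w+1}$ the same holds for $\cW(z^p)\,\U(z)$.
\end{cor}

\subsection{}\label{disc}
We work on a disc transversal to a component $g$. Take a point over a finite field at which $g=0$ and $h\ne0$, and let $W$ be the ring of Witt vectors of this field. Let $\tau_2,\dots,\tau_m\in W$ be the Teichm\"uller lifts of its last $m-1$ coordinates. By Hensel's lemma, its first coordinate lifts to a root $c\in W^\times$ of $g(z_1,\tau_2,\dots,\tau_m)$. Put
\[
R=W[[t]],\qquad \cE=\text{the $p$-adic completion of }R[1/t].
\]
The substitution $z_1=c+t$, $z_i=\tau_i$ maps $\Z[z,1/h]$ to $R$, and maps $g$ to $t$ times a unit. We pull $M$ back to $\cE$. In this local setting $V$, $V_k$ and $\Lambda$ denote the $R$-spans of the $v_a$, of the $\dd^iv_a$ with $i\le k$, and of the $e_i$. Thus $\Lambda\subset V_w$.

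There are two Frobenius lifts on $R$ and $\cE$:
\[
\sigma(t)=T:=(c+t)^p-\sigma(c),\qquad \sigma_0(t)=t^p .
\]
Both act on $W$ by its Frobenius. The first is induced by $z_i\mapsto z_i^p$. Their difference is $t^p-T=p\eta$, where
\begin{equation}\label{eta}
\eta=\frac{\sigma(c)-c^p}{p}-c^{p-1}t+\dots\in W[t].
\end{equation}
Define a matrix $B$ by $U_{\sigma_0}(v_b)=\sum_aB_{ba}\,\sigma_0^*v_a$.

\begin{prop}\label{local}
We have $B_{ba}\in p^{j(a)}R$. Moreover, for every $l$ and every $x\in V_l$ there are $f_{a,k}\in R$ such that
\begin{equation}\label{expansion}
U_\sigma(x)=\sum_{a}\sum_{k\ge0}f_{a,k}\,\frac{p^{j(a)+k}}{k!}\,\sigma^*(\dd^kv_a).
\end{equation}
\end{prop}

\begin{proof}
By (F3), the matrix $B$ converges and is invertible on an annulus $\rho<|t|<1$. It satisfies the equation of Lemma \ref{KT}, where $G$ is the matrix of $\theta$ in the basis $v$. The eigenvalues of $G(0)$ lie in $(-1,0]$, so $\lambda_--p\lambda_+>-1$. Hence $B$ contains no negative powers of $t$. By (\ref{mazur}) we also have $B_{ba}\in p^{j(a)}\cE$. This proves the first statement.

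By (F2) we have $U_\sigma=\epsilon\circ U_{\sigma_0}$, that is,
\begin{equation}\label{taylor}
U_\sigma(v_b)=\sum_a\sum_{k\ge0}B_{ba}\,\frac{(p\eta)^k}{k!}\,\sigma^*(\dd^kv_a).
\end{equation}
This has the form (\ref{expansion}). The sums of that form make up an $R$-module. It is stable under $\dd$, because
\[
\dd\,\sigma^*(\dd^kv_a)=p(c+t)^{p-1}\sigma^*(\dd^{k+1}v_a)
\]
and $p^{j+k+1}/k!$ is a multiple of $p^{j+k+1}/(k+1)!$. Since $U_\sigma$ is linear and horizontal, this module contains $U_\sigma(V_l)$ for all $l$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
The number $p^{j+k}/k!$ is a multiple of $p^{j+k}/(j+k)!$. So only the terms of (\ref{expansion}) with $j(a)+k\le n^*$ survive modulo $p^n$. By (\ref{integral}),
\begin{equation}\label{key}
\sigma(P_{n^*})\,U_\sigma(V_l)\subset\sigma^*\Lambda+p^n\sigma^*M\qquad\text{for all } l .
\end{equation}
Let $f\in(\Z/p^n)[z,1/D]$ be an entry of $P_{n^*}(z^p)\U(z)$. Since $\Lambda\subset V_w$, the restriction of $f$ to every disc of Section \ref{disc} lies in $R/p^n$.

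We show by induction on $n$ that any $f$ with this property is a Laurent polynomial. Write $f\bmod p$ as a fraction in lowest terms over $\overline{\mathbb F}_p$. Suppose the denominator has an irreducible factor other than the $z_i$. This factor divides the reduction of some component $g$. On its zero set choose a point where neither $h$ nor the numerator vanishes. Then $f \bmod p$ has a pole on the corresponding disc, which is a contradiction.

Hence $f=f_0+pf_1$, where $f_0$ is a Laurent polynomial. As $R\cap p\cE=pR$, the element $f_1$ has the same property modulo $p^{n-1}$. This completes the induction.
\end{proof}

\section{One-parameter families of threefolds}\label{threefolds}
We now return to the situation of \cite{COS}, where the result can be made more precise.

\subsection{}
Let $m=1$ and $w=3$, and let $M$ have Hodge numbers $(1,1,1,1)$. Let $\omega$ generate $F^3$, and suppose that $e_{i+1}=(z\dd)^i\omega$, $0\le i\le3$, is a basis. Let $L$ be the fourth order operator annihilating $\omega$. We assume that the exponents of $L$ are $0,0,0,0$ at $z=0$, and are greater than $-1$ at all other finite points. Then the basis is admissible.

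\begin{lem}\label{cyclic}
The polynomial $\cW$ does not vanish at a point $c\ne0$ of any of the following types:
\begin{enumerate}
\item[(a)] exponents $0,1,1,2$ and $\operatorname{rank}N=1$;
\item[(b)] exponents $0,0,1,1$ and $N^2=0$;
\item[(c)] exponents $0,0,0,0$.
\end{enumerate}
At an apparent singularity with exponents $\lambda_i$, it vanishes to order at most $\sum\lambda_i-6$.
\end{lem}

\begin{proof}
Put $v_0=\omega$. Define $v_1,v_2,v_3$ by applying successively the operators
\[
\text{(a)}\ \ \dd,\ \theta,\ \dd;\qquad
\text{(b)}\ \ \theta,\ \dd,\ \theta;\qquad
\text{(c)}\ \ \theta,\ \theta,\ \theta .
\]
Each time $\dd$ is used, it is applied to an element whose class lies in $\ker N$. For $\omega$ in case (a) this was shown in the proof of Proposition \ref{hodge}, and in the other two instances it follows from $N^2=0$. Thus $v_j\in F^{3-j}V$.

The Wronskian of $L$ has order $\sum\lambda_i-6$ at $c$, which equals $-2$, $-4$, $-6$ in the three cases. The transition from the $\dd^j\omega$ to the $v_j$ has determinant $t^2$, $t^4$, $t^6$ respectively. The period determinant of a basis of $V$ has order $\operatorname{tr}N=0$. So the $v_j$ form a basis of $V$, with $j(a)=a$. Since $v_j$ is obtained from $\omega$ by an operator of order $j$, we get $\cF_3=\Lambda$.

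At an apparent singularity $\cF_3=V$, and the length of $V/\Lambda$ is the order of the Wronskian.
\end{proof}

\begin{cor}\label{degree}
Let $\lambda_-$ and $\lambda_+$ be the smallest and largest exponents of $L$ at infinity. For almost all $p$ and all $n\geq 1$, the matrix $P_{n^*}(z^p)\U(z) \bmod p^n$ is a polynomial of degree at most
\[
p\,(\deg P_{n^*}+\lambda_+)-\lambda_- .
\]
If all singular points of $L$ other than $0,\infty$ have type {\rm(a)}, {\rm(b)} or {\rm(c)}, then the series $\U(z)$ is congruent modulo $p^4$ to a polynomial of degree at most $p\lambda_+-\lambda_-$.
\end{cor}

\begin{proof}
Apply Lemma \ref{KT} to (\ref{ode}), first with $t=z$ and then with $t=1/z$. This bounds the lowest and highest powers of $z$ in the Laurent polynomial of Theorem \ref{main}. In the last statement $P_3=\cW=1$ by Lemma \ref{cyclic}.
\end{proof}

\begin{example}
The Hulek--Verrill operator considered in \cite{COS} has conifold points $1/25$, $1/9$, $1$, and exponents $1,1,2,2$ at infinity. Its Frobenius matrix modulo $p^4$ is therefore a polynomial of degree at most $2p-1$.
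\end{example}

\subsection{}
Neither the exponent nor the range in Corollary \ref{explicit} can be improved at a conifold point. We use the notation of Section \ref{disc}, and note that $\Delta(z^p)$ is $T$ times a unit of $R$.

\begin{thm}\label{sharp}
For almost all $p$, the following holds at every point $c\in W$ of type {\rm(a)}.
\begin{enumerate}
\item If $5\le n<p$, then $T^{n-5}\U \bmod p^n$ has an entry outside $R/p^n$.
\item If $\sigma(c)\not\equiv c^p \pmod{p^2}$, then $T^{p-4}\U \bmod p^p$ has an entry outside $R/p^p$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the basis $v_0,\dots,v_3$ of Lemma \ref{cyclic}. For almost all $p$ we have $V\subset\Lambda\subset t^{-2}V$ over $R$. The pairing is perfect on $V$, since a Deligne lattice with nilpotent residue is self-dual. So (F1) shows that $\det B$ is $p^6$ times a unit. Hence
\begin{equation}\label{unit}
(p^{-a}B_{ba})\in \operatorname{GL}_4(R).
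\end{equation}
We have $\dd v_0=v_1$. Since $\theta v_1=v_2$ and $N^2=0$,
\[
t^k\dd^kv_1\equiv(-1)^{k-1}(k-1)!\,v_2\pmod{tV}\qquad(k\ge1).
\]
Let $\gamma_b$ be the coefficient of $\sigma^*v_2$ in $U_\sigma(v_b)$. If $T^\nu\U \bmod p^n$ has entries in $R/p^n$, then $T^{\nu+2}\gamma_b\in R+p^n\cE$ for all $b$.

(1) Modulo $p^n$, only the terms of (\ref{taylor}) with $a+k\le n-1$ remain. Among these, $\dd^kv_a\in t^{3-n}V$ except for $(a,k)=(0,n-1)$ and $(1,n-2)$. Thus
\[
T^{n-3}\gamma_b\equiv\pm\frac{p^{n-1}\eta^{n-2}}{(n-2)\,T}\Big(\frac{\eta B_{b0}}{n-1}+\frac{B_{b1}}p\Big)\pmod{R+p^n\cE}.
\]
By (\ref{unit}), the bracket is a unit of $R$ for some $b$. Modulo $p$ we have $T\equiv t^p$, while $\eta$ vanishes at $t=0$ to order at most one, by (\ref{eta}). As $n-2<p$, the right side does not lie in $R+p^n\cE$.

(2) The element $\dd^kv_a$ lies in $t^{2-p}V$ unless $a=0$, $k\ge p$, or $a\ge1$, $k\ge p-1$. In these cases $p^{a+k}/k!$ is divisible by $p^p$, with the single exception $(a,k)=(0,p)$. Thus
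\[
T^{p-2}\gamma_b\equiv\pm\frac{p^{p-1}\eta^pB_{b0}}{(p-1)\,T}\pmod{R+p^p\cE}.
\]
By hypothesis $\eta$ is a unit, and $B_{b0}$ is a unit for some $b$. So the right side does not lie in $R+p^p\cE$.
\end{proof}

\section{Euler factors at singular points}
In this section $m=1$, and $w$ is again arbitrary.

\subsection{}
Let $g$ be a component not dividing $\cW$. Let $c\in\Z_p$ be a root of $g$, and let $z_0$ be the Teichm\"uller lift of $c \bmod p$. We use the notation of Section \ref{disc} with $W=\Z_p$.

The map $\Phi_{\sigma_0}$ is meromorphic at $t=0$, by Proposition \ref{local} and (\ref{adjoint}). It therefore acts on the space $M_c^\nabla$ of horizontal sections of $M$ over $\Q_p((t))$. The \emph{local Euler factor} of $M$ at $c$ is
\[
E_c(X)=\det\big(1-X\Phi_{\sigma_0}\mid M^\nabla_c\big).
\]
On the other hand, by Corollary \ref{explicit} the rational matrix $\U \bmod p^{w+1}$ has a value at $z_0$. We denote it by $\U(z_0)$.

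\begin{thm}\label{value}
For almost all $p$ and every root $c\in\Z_p$ of $g$,
\[
\det\big(1-X\,\U(z_0)\big)\equiv E_c(X)\pmod{p^{w+1}}.
\]
\end{thm}

\begin{proof}
Put $n=w+1$ and $\overline V=V/tV$. Since $g\nmid\cW$, we have $V\subset\Lambda\subset V_w$, and (\ref{key}) becomes
\begin{equation}\label{key2}
U_\sigma(V_l)\subset\sigma^*\Lambda+p^n\sigma^*M\qquad\text{for all } l .
\end{equation}
We construct a quotient of $\Lambda$ on which $\U(z_0)$ has the required characteristic polynomial. We then show that $\U(z_0)$ vanishes on the kernel.

\smallskip
\emph{Step 1: the quotient.}
For almost all $p$, the module $Q=\overline V/N\overline V$ is free over $\Z_p$, and the operators $i-N$ and $i-\operatorname{ad}N$ are invertible over $\Z_p$ for $0<i\le3n$. The usual recursion for a gauge transformation then identifies $V$ with $\overline V\otimes R$ in such a way that $\theta v\equiv Nv\pmod{t^{3n}V}$ for $v\in\overline V$. For such $v$,
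\[
\dd^kv\equiv t^{-k}N(N-1)\cdots(N-k+1)v\pmod{t^{3n-k}V}.
\]
It follows that
\begin{equation}\label{Vk}
V_k=V+t^{-k}\,N\overline V\otimes R\qquad(0\le k\le3n).
\end{equation}
Let $\pi:M\to Q\otimes\cE$ be the linear extension of the projection $\overline V\to Q$. By (\ref{Vk}) it maps $\Lambda$ onto $Q\otimes R$. For $x\in V$ and $k\le3n$ we have
\begin{equation}\label{almost}
\pi(\dd^kx)\equiv\dd^k\pi(x)\pmod{t^{3n-k}R}.
\end{equation}

\smallskip
\emph{Step 2: the lift $\sigma_0$.}
Consider the map $\psi=\sigma_0^*\pi\circ U_{\sigma_0}:V\to Q\otimes R$. It commutes with $\theta$ modulo $t^{3n}$. Writing $\psi|_{\overline V}=\sum_i\psi_it^i$, we get $\psi_iN=i\psi_i$ for $i<3n$. So $\psi_0N=0$, and $\psi_i=0$ for $0<i<3n$. Hence
\begin{equation}\label{u0}
\sigma_0^*\pi\circ U_{\sigma_0}\equiv u\circ\pi\pmod{t^{3n}R}\qquad\text{on } V,
\end{equation}
where $u$ is the endomorphism of $Q$ induced by $U_{\sigma_0}$ at $t=0$.

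The only possible integer eigenvalue of $N$ is $0$. So reduction modulo $t$ identifies the horizontal linear forms on $M$ over $\Q_p((t))$ with the linear forms on $Q\otimes\Q_p$. Thus the pairing identifies $M_c^\nabla$ with the dual of $Q\otimes\Q_p$. By (\ref{adjoint}), $\Phi_{\sigma_0}$ is the transpose of $u$, and therefore
\[
E_c(X)=\det(1-Xu).
\]

\smallskip
\emph{Step 3: the lift $\sigma$.}
Put $I=p^n\cE+t^{2n}R$. Since $T=t^p-p\eta$, we have $T^{2n}\in I$. As $n<p$, only the terms with $k<n$ in (F2) survive modulo $p^n$. For $x\in V$, formula (\ref{almost}) and Taylor's formula in $R$ give
\[
\sigma^*\pi\big(\epsilon(\sigma_0^*x)\big)\equiv\sum_{k<n}\frac{(p\eta)^k}{k!}\,\sigma\big(\dd^k\pi(x)\big)\equiv\sigma_0\big(\pi(x)\big)\pmod I.
\]
With (\ref{u0}) this shows that $\sigma^*\pi\circ U_\sigma\equiv u\circ\pi \pmod I$ on $V$. Both sides are $\cE$-linear and $t^w\Lambda\subset V$. So
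\[
\sigma^*\pi\circ U_\sigma\equiv u\circ\pi\pmod{p^n\cE+t^nR}\qquad\text{on }\Lambda .
\]
Now reduce modulo $p^n$ and set $t$ equal to $t_0=z_0-c\in p\Z_p$. This point is fixed by $\sigma$, and $t_0^n\equiv0 \pmod{p^n}$. Let $\Lambda_0=\Lambda/(p^n,t-t_0)\Lambda$, and let $U_0$ be the endomorphism of $\Lambda_0$ with matrix $\U(z_0)$. We obtain a surjection
\[
\pi_0:\Lambda_0\to Q/p^nQ,\qquad \pi_0\circ U_0=u\circ\pi_0 .
\]

\smallskip
\emph{Step 4: the kernel.}
Let $K$ be the kernel of $\pi$ on $\Lambda$. It is a direct summand, and it maps onto $\ker\pi_0$. By (\ref{Vk}),
\[
K\subset t^{-w}N\overline V\otimes R\subset t^nV_{w+n}.
\]
So (\ref{key2}) gives $U_\sigma(K)\subset t^n\sigma^*\Lambda+p^n\sigma^*M$. Hence $U_0$ vanishes on $\ker\pi_0$, and $\det(1-XU_0)\equiv\det(1-Xu)\pmod{p^n}$.
\end{proof}

\subsection{}
For threefolds we recover the modular forms found in \cite{COS}.

\begin{cor}\label{modular}
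In the setting of Section \ref{threefolds}, for almost all $p$ and every point $c\in\Z_p$ of type {\rm(a)} there are $\varepsilon=\pm1$ and $a_p\in\Z_p$ such that
\[
\det\big(1-X\,\U(z_0)\big)\equiv E_c(X)=(1-\varepsilon pX)(1-a_pX+p^3X^2)\pmod{p^4}.
\]
Suppose moreover that $M=H^3_{dR}(\mathcal X/S)$ and $c\in\Q$. Suppose that the family extends over $c$ to a flat projective family with smooth total space, whose fiber at $c$ has only ordinary double points. Then there is a newform of weight four whose $p$-th coefficient is $a_p$ for almost all $p$.
\end{cor}

\begin{proof}
The congruence follows from Lemma \ref{cyclic} and Theorem \ref{value}. Let $\varphi$ be the value of $\Phi_{\sigma_0}$ at $t=0$. Then $M_c^\nabla=\ker N$ and $N\varphi=p\varphi N$, and $\varphi$ multiplies the symplectic form by $p^3$. If $\varphi$ acts on the line $\operatorname{im}N$ by $\alpha$, then it acts on the dual line $\overline V/\ker N$ by $p\alpha$. So $p\alpha^2=p^3$ and $\alpha=\pm p$. On the symplectic plane $\ker N/\operatorname{im}N$ it has determinant $p^3$. This gives the form of $E_c$.

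For the second statement, let $Y$ be the blowup of the singular fiber at its nodes. After the base change $t=s^2$, blowing up the nodes of the total space gives a semistable family. Its special fiber is the union of $Y$ and of quadric threefolds, which meet $Y$ in quadric surfaces. Quadrics have no odd cohomology. So $H^3(Y)$ is the graded piece of weight three of the limit mixed Hodge structure \cite{St}. It has dimension two and type $(3,0)+(0,3)$.

For almost all $p$ this semistable family has semistable reduction. The space $\overline V\otimes\Q_p$ with the operator $\varphi$ is then the third log-crystalline cohomology of its special fiber modulo $p$ \cite{St,HK}. By the weight spectral sequence \cite{Mo}, the group $H^3_{cris}(Y_{\mathbb F_p})\otimes\Q_p$ is a subquotient of it. The Frobenius eigenvalues on this group agree with the $\ell$-adic ones and have absolute value $p^{3/2}$ \cite{KM}. They are therefore the two eigenvalues of $\varphi$ other than $\alpha$ and $p\alpha$. Thus $a_p$ is the trace of Frobenius on $H^3(Y_{\overline\Q},\Q_\ell)$.

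Finally, if a smooth projective variety over $\Q$ has $H^3$ of dimension two and type $(3,0)+(0,3)$, then this Galois representation comes from a newform of weight four. This is \cite[\S4.8]{Se} combined with \cite{KW}.
\end{proof}

\end{document}
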